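\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\bu}{\vc{u}}
\newcommand{\bv}{\vc{v}}
\newcommand{\bd}{\vc{d}}
\newcommand{\bw}{\vc{w}}
\newcommand{\bz}{\vc{z}}
\newcommand{\bq}{\vc{q}}
\newcommand{\bg}{\vc{g}}
\newcommand{\bn}{\vc{n}}
\newcommand{\ff}{\vc{f}}
\newcommand{\bphi}{\vc{\varphi}}
\newcommand{\hu}{\hat{\vc{u}}}
\newcommand{\hd}{\hat{\vc{d}}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
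\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_Q}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short existence proof for a non-isothermal model\\ of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a new proof of the theorem of Feireisl, Fr\'emond, Rocca and Schimperna on large-data weak solutions for heat-conducting nematic liquid crystals with stretching of the director. It uses a time discretization in which the mechanical energy lost in each step is returned, pointwise, as heat. A single limit passage suffices. No regularizing term is added to the equations, and no strong convergence of the dissipation is needed.
\end{abstract}

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $\bu$ and a director $\bd$, which gives the local orientation of the molecules. Lin and Liu \cite{LL} analyzed a reduced system with a Ginzburg--Landau penalization, and Sun and Liu \cite{SL} included the stretching of $\bd$ by the flow in a way compatible with the energy law. Feireisl, Rocca and Schimperna \cite{FRS} studied thermal effects without stretching. The model of Feireisl, Fr\'emond, Rocca and Schimperna \cite{FFRS} contains both effects. For smooth solutions it reads
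\begin{gather}
\dive\bu=0,\qquad \dt\bu+\bu\cdot\nabla\bu+\nabla p=\dive(\tS+\sigma^{nd})+\bg,\label{i1}\\
\dt\bd+\bu\cdot\nabla\bd-\bd\cdot\nabla\bu=\gamma\bw,\qquad \bw=\Delta\bd-\ff(\bd),\label{i2}\\
\dt\theta+\bu\cdot\nabla\theta+\dive\bq^d=\tS:\nabla\bu+\lambda\gamma|\bw|^2,\label{i3}
\end{gather}
where $\theta$ is the temperature; the stresses and the heat flux are recalled in Section~\ref{sec:model}. The main theorem of \cite{FFRS} provides global weak solutions in three dimensions for large data. In these solutions \eqref{i3} is replaced, following \cite{FM,BFM}, by the local balance of total energy and a family of entropy inequalities.

The difficulty is to build approximate solutions with a \emph{local} energy balance, which a Galerkin projection destroys. The proof in \cite{FFRS} therefore has two levels. An $r$-Laplacian is added to the momentum equation and the convective term is smoothed. A Galerkin version of this problem is solved by Schauder's theorem and quasilinear parabolic theory. In a first limit, energy identities and Minty's argument give strong convergence of the dissipation, and hence the local balance. A second limit removes the regularization. We know of no other proof of the theorem. Among related works, \cite{DLW} uses a similar Galerkin scheme for a model without stretching, with an integrated energy inequality, and \cite{ABL} reaches the local balance for heat-conducting fluids through an intermediate truncated problem.

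Here we discretize time only. Three observations make this enough.
\begin{enumerate}
\item The elastic force is written as the adjoint of the operator that transports and stretches $\bd$, with coefficients taken from the previous step. Each step then consists of a strongly monotone equation and a linear one. Since $\bd\in W^{2,2}\subset L^\infty$ after each step, the coefficients need no smoothing.
\item The step is a stationary problem in which $\varphi\bu$ is an admissible test function. This gives an exact local balance of mechanical energy. Its dissipation $\DD$ is pointwise at least as large as the physical one.
\item We use $\DD$ as the heat source. It cancels from the total energy balance, and its excess over the physical dissipation has the right sign in the entropy inequality. So the limit of $\DD$ never has to be identified.
\end{enumerate}
The regularized evolution problem, Schauder's theorem, parabolic regularity theory and the whole first limit passage of \cite{FFRS} are thus avoided.

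The individual devices have a history. Returning the numerical dissipation to the internal energy is an idea of Herbin, Kheriji and Latch\'e \cite{HKL}, developed for finite volume schemes for the Euler equations; see also \cite{HLMT}. Energy-stable schemes for isothermal nematics use the same form of the elastic force \cite{BFP,CGG}, and we treat the potential by the convex splitting of \cite{ES,Ey}. For the Navier--Stokes equations, local energy inequalities were obtained with delayed coefficients in \cite{CKN} and from time-discrete schemes in \cite{BFS}. The uniform bounds are discrete versions of those in \cite{FFRS,BFM}, the one for the temperature going back to \cite{BG}. Our contribution is to combine these devices into a one-limit proof of the full theorem. No result of \cite{FFRS} is used.

Sections~\ref{sec:model} and \ref{sec:main} recall the model and state the theorem. Section~\ref{sec:bounds} introduces the discrete system and estimates its solutions. In Section~\ref{sec:approx} we solve that system and let the time step tend to zero.

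\section{Mathematical model}\label{sec:model}

Let $\Omega\subset\RR^3$ be a bounded domain with outer normal $\bn$, let $T>0$, and put $Q=(0,T)\times\Omega$. Our conventions are
\[
(\nabla\bv)_{ij}=\partial_jv_i,\quad \vc{a}\cdot\nabla\bv=(\nabla\bv)\vc{a},\quad
(\vc{a}\otimes\vc{b})_{ij}=a_ib_j,\quad (\dive\sigma)_i=\textstyle\sum_j\partial_j\sigma_{ij}.
\]
A superscript $t$ denotes transposition, $\varepsilon(\bv)=\frac12(\nabla\bv+\nabla^t\bv)$, and $\nabla\bd\odot\nabla\bd=\nabla^t\bd\,\nabla\bd$.

\subsection{Constitutive relations}

The material is specified by constants $\lambda,\gamma>0$, a potential $F:\RR^3\to\RR$ with gradient $\ff$, a viscosity $\mu$ and two conductivities $k,h$. With $\bw$ as in \eqref{i2}, the energies, stresses and fluxes are
\begin{align*}
E(\bd)&=\tfrac12|\nabla\bd|^2+F(\bd), & e&=\lambda E(\bd)+\theta,\\
\tS&=\mu(\theta)\varepsilon(\bu), & \sigma^{nd}&=-\lambda\nabla\bd\odot\nabla\bd-\lambda\bw\otimes\bd,\\
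\bq^d&=-k(\theta)\nabla\theta-h(\theta)(\bd\cdot\nabla\theta)\bd, & \bq&=\bq^d-\lambda\nabla^t\bd\,(\bd\cdot\nabla\bu).
\end{align*}

\subsection{Field equations}

The system to be solved consists of \eqref{i1}, \eqref{i2}, the \emph{total energy balance}
\begin{gather}
\dt\big(\tfrac12|\bu|^2+e\big)+\dive\vc{J}=\bg\cdot\bu,\nonumber\\
\vc{J}=\big(\tfrac12|\bu|^2+e+p\big)\bu+\bq-(\tS+\sigma^{nd})^t\bu-\lambda\gamma\nabla^t\bd\,\bw,\label{J}
\end{gather}
and the \emph{entropy inequality}
\[
\dt H(\theta)+\dive\big(H(\theta)\bu+H'(\theta)\bq^d\big)\ge
H'(\theta)\big(\tS:\nabla\bu+\lambda\gamma|\bw|^2\big)+H''(\theta)\bq^d\cdot\nabla\theta .
\]
Throughout, $H$ denotes an arbitrary smooth, non-decreasing, concave function on $(0,\infty)$. The work flux $\sigma^t\bu$, with components $\sum_iu_i\sigma_{ij}$, is the quantity written $\sigma\bu$ in \cite{FFRS}.

\section{Main results}\label{sec:main}

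\subsection{Initial and boundary conditions}

We prescribe $(\bu,\bd,\theta)=(\bu_0,\bd_0,\theta_0)$ at $t=0$. On $\partial\Omega$ we impose complete slip, thermal insulation and a Neumann condition for the director:
\[
\bu\cdot\bn=0,\qquad [(\tS+\sigma^{nd})\bn]\times\bn=0,\qquad \bq^d\cdot\bn=0,\qquad \partial_{\bn}\bd=0 .
\]
The corresponding function spaces are
\begin{gather*}
W^{1,2}_n=\{\bv\in W^{1,2}(\Omega;\RR^3):\bv\cdot\bn|_{\partial\Omega}=0\},\qquad
V=\{\bv\in W^{1,2}_n:\dive\bv=0\},\\
Z=\{\bd\in W^{2,2}(\Omega;\RR^3):\partial_{\bn}\bd|_{\partial\Omega}=0\}.
\end{gather*}
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$. Target spaces are usually omitted.

\subsection{Weak formulation}

As in \cite{FFRS}, $(\bu,\bd,\theta)$ is a \emph{weak solution} with pressure $p$ if the following five conditions hold. For all $\psi\in C^\infty(\overline\Omega)$ and a.a.\ $t$,
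\begin{equation}\label{w1}
\io\bu(t)\cdot\nabla\psi=0 .
\end{equation}
For all $\bphi\in C_0^\infty([0,T)\times\overline\Omega;\RR^3)$ with $\bphi\cdot\bn|_{\partial\Omega}=0$,
\begin{equation}\label{w2}
\iq\Big(\bu\cdot\dt\bphi+(\bu\otimes\bu-\tS-\sigma^{nd}):\nabla\bphi+p\dive\bphi+\bg\cdot\bphi\Big)=-\io\bu_0\cdot\bphi(0).
\end{equation}
The director satisfies
\begin{equation}\label{w3}
\text{\eqref{i2} a.e.\ in }Q,\qquad \bd(t)\in Z\ \text{ for a.a.\ }t,\qquad \bd(0)=\bd_0 .
\end{equation}
For all $\varphi\in C_0^\infty([0,T)\times\overline\Omega)$, with $e_0=\lambda E(\bd_0)+\theta_0$,
\begin{equation}\label{w4}
\iq\Big(\big(\tfrac12|\bu|^2+e\big)\dt\varphi+\vc{J}\cdot\nabla\varphi+\bg\cdot\bu\,\varphi\Big)=-\io\big(\tfrac12|\bu_0|^2+e_0\big)\varphi(0).
\end{equation}
For all such $\varphi\ge0$ and all $H$,
\begin{multline}\label{w5}
\iq\Big(H(\theta)\dt\varphi+\big(H(\theta)\bu+H'(\theta)\bq^d\big)\cdot\nabla\varphi\Big)+\io H(\theta_0)\varphi(0)\\
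\le-\iq\Big(H'(\theta)\big(\tS:\nabla\bu+\lambda\gamma|\bw|^2\big)+H''(\theta)\bq^d\cdot\nabla\theta\Big)\varphi .
\end{multline}

\subsection{Main existence theorem}

We suppose that, for some $D_0>0$,
\begin{equation}\label{h1}
F\in C^2(\RR^3),\quad F\ge0,\quad F\text{ is convex for }|\bd|\ge D_0,\quad \lim_{|\bd|\to\infty}F(\bd)=\infty,
\end{equation}
and that $\mu,k,h$ are continuous on $[0,\infty)$ with
\begin{equation}\label{h2}
0<\underline\mu\le\mu\le\overline\mu,\qquad 0<\underline k\le k\le\overline k,\qquad \underline k\le h\le\overline k .
\end{equation}

\begin{teor}\label{main}
Let $\Omega\subset\RR^3$ be a bounded $C^{1,1}$ domain, let $\bg\in L^2(Q)$, and let \eqref{h1}, \eqref{h2} hold. Suppose that
\begin{gather*}
\bu_0\in L^2(\Omega),\quad \dive\bu_0=0\text{ in the sense of \eqref{w1}},\quad
\bd_0\in W^{1,2}(\Omega),\quad F(\bd_0)\in L^1(\Omega),\\
\theta_0\in L^1(\Omega),\qquad \uth:=\essinf_\Omega\theta_0>0 .
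\end{gather*}
Then \eqref{w1}--\eqref{w5} has a solution such that
\begin{gather*}
\bu\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}(\Omega)),\\
\bd\in L^\infty(0,T;W^{1,2}(\Omega))\cap L^2(0,T;W^{2,2}(\Omega)),\\
F(\bd)\in L^\infty(0,T;L^1(\Omega))\cap L^{5/3}(Q),\qquad p\in L^{5/3}(Q),\\
\theta\in L^\infty(0,T;L^1(\Omega))\cap L^s(0,T;W^{1,s}(\Omega))\ \text{ for }1\le s<5/4,\qquad \theta\ge\uth\ \text{ a.e.}
\end{gather*}
\end{teor}

\begin{osse}
This contains \cite[Theorem 3.1]{FFRS}, which is stated for $C^{2+\nu}$ domains and $C^1$ coefficients, with the conclusion $\theta>0$. Our reading of $\dive\bu_0=0$ is no restriction. Indeed, in the above class \eqref{w2} makes $\bu$ weakly continuous in $L^2(\Omega)$ with $\bu(0)=\bu_0$, so $\bu_0$ must satisfy \eqref{w1}.
\end{osse}

Besides textbook functional analysis and the inequalities of Sobolev, Poincar\'e and Korn, the proof uses two classical results.

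\medskip\noindent
\textbf{The Neumann problem} \cite[Chapter 2]{Gr}. Let $1<s<\infty$ and $\psi\in L^s(\Omega)$. The problem $\Delta\phi=\psi-|\Omega|^{-1}\io\psi$, $\partial_{\bn}\phi|_{\partial\Omega}=0$ has a solution $\phi\in W^{2,s}(\Omega)$, unique up to a constant, and $\BB\psi:=\nabla\phi$ satisfies
\begin{equation}\label{neu}
\|\BB\psi\|_{W^{1,s}}\le C\|\psi\|_s .
\end{equation}
In particular, $\|\bd-\Delta\bd\|_2$ is equivalent to the $W^{2,2}$ norm on $Z$.

\medskip\noindent
\textbf{Compactness} \cite[Theorem 5]{Si}. Let $X\subset B\subset Y$ be Banach spaces with continuous embeddings, the first one compact. A bounded family in $L^1(0,T;X)$ is relatively compact in $L^1(0,T;B)$ if $\|z(\cdot+\eta)-z\|_{L^1(0,T-\eta;Y)}\to0$ as $\eta\downarrow0$, uniformly over the family.

\section{A priori bounds}\label{sec:bounds}

\subsection{The discrete system}

By \eqref{h1} the Hessian of $F$ is bounded below. We fix $\kappa\ge1$ such that
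\begin{equation}\label{G}
G(\bd):=F(\bd)+\tfrac\kappa2|\bd|^2\quad\text{has Hessian}\ \ge\mathbb{I}\ \text{ on }\RR^3 .
\end{equation}
Let $\tau=T/N$, $N\in\mathbb{N}$, and $I_n=((n-1)\tau,n\tau]$. A \emph{step function} $z$ takes a constant value $z^n$ on each of $I_1,\dots,I_N$. We extend $\bu,\bd,\theta$ to $I_0$ by the initial data, and set
\[
\delta z(t)=\frac{z(t)-z(t-\tau)}\tau,\qquad
\hat z(t)=\begin{cases}0,&0<t\le\tau,\\ z(t-\tau),&\tau<t\le T.\end{cases}
\]
Because $\hat z=0$ on $I_1$, the rough initial data never appear as coefficients, and every bound for $z$ on $(0,T)$ also holds for $\hat z$. Let $\bg_\tau$ be the step function formed by the time averages of $\bg$ over the $I_n$, so that $\bg_\tau\to\bg$ in $L^2(Q)$.

Until Section~\ref{sec:limit} we omit the index $\tau$ from the unknowns and write
\[
L\bv=\bv\cdot\nabla\hd-\hd\cdot\nabla\bv,\qquad \tS=\mu(\hth)\varepsilon(\bu),\qquad
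\bq^d=-k(\hth)\nabla\theta-h(\hth)(\hd\cdot\nabla\theta)\hd .
\]

\begin{defi}\label{def}
A \emph{discrete solution} consists of step functions with values
\[
\bu\in V,\quad \bd\in Z,\quad \bw,\pi\in L^2(\Omega),\quad \theta\in W^{1,2}(\Omega)\cap L^\infty(\Omega),\quad r\in L^1(\Omega),
\]
such that, at each $t\in(0,T]$, we have $\io\pi=0$, $\theta\ge\uth$, $\|r\|_1\le\tau$, and
\begin{gather}
\ell(\bv):=\io\Big((\delta\bu+\hu\cdot\nabla\bu-\bg_\tau)\cdot\bv+\tS:\nabla\bv+\lambda\bw\cdot L\bv\Big)=\io\pi\dive\bv,\label{du}\\
\delta\bd+L\bu=\gamma\bw,\label{dd}\\
\bw=\Delta\bd-\ff(\bd)-\kappa\tau\,\delta\bd,\label{dw}\\
\io\Big((\delta\theta+\hu\cdot\nabla\theta)\psi-\bq^d\cdot\nabla\psi\Big)=\io(\DD-r)\psi\label{dth}
\end{gather}
for all $\bv\in W^{1,2}_n$ and $\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Here
\begin{equation}\label{D}
\begin{split}
\DD={}&\tS:\nabla\bu+\lambda\gamma|\bw|^2+\tfrac\tau2|\delta\bu|^2+\tfrac{\lambda\tau}2|\nabla\delta\bd|^2\\
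&+\lambda\big[(\ff(\bd)+\kappa\tau\,\delta\bd)\cdot\delta\bd-\delta F(\bd)\big].
\end{split}
\end{equation}
\end{defi}

The small error $r$ is allowed only so that $\theta$ can be taken bounded. Since $Z\subset L^\infty(\Omega)$, the assumptions on the data give $\DD(t)\in L^1(\Omega)$, also for $t\in I_1$. The square bracket in \eqref{D} is non-negative by Taylor's formula, because the Hessian of $F$ is $\ge-\kappa\mathbb{I}$. Hence
\begin{equation}\label{Dpos}
\DD\ge\mu(\hth)|\varepsilon(\bu)|^2+\lambda\gamma|\bw|^2\ge0 .
\end{equation}
Convective terms will be integrated by parts using $\io\hu\cdot\nabla\psi=0$. As $\hu\in V\subset L^6(\Omega)$, this holds for all $\psi\in W^{1,6/5}(\Omega)$, in particular for products of two $W^{1,2}$ functions.

\subsection{Energy and entropy}

Define the mechanical energy and its discrete flux by
\begin{equation}\label{j}
m=\tfrac12|\bu|^2+\lambda E(\bd),\qquad
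\vc{j}=\tfrac12|\bu|^2\hu+\pi\bu-\tS\bu+\lambda(\bw\cdot\bu)\hd-\lambda\nabla^t\bd\,\delta\bd .
\end{equation}

\begin{lemm}\label{balance}
A discrete solution satisfies, for all $t\in(0,T]$ and $\varphi\in C^1(\overline\Omega)$,
\begin{align}
\io\big(\delta m\,\varphi-\vc{j}\cdot\nabla\varphi\big)&=\io(\bg_\tau\cdot\bu-\DD)\varphi,\label{mech}\\
\io\big(\delta(m+\theta)\,\varphi-(\vc{j}+\theta\hu+\bq^d)\cdot\nabla\varphi\big)&=\io(\bg_\tau\cdot\bu-r)\varphi.\label{tot}
\end{align}
If $\varphi\ge0$, then also
\begin{multline}\label{ent}
\io\Big(\delta H(\theta)\,\varphi-\big(H(\theta)\hu+H'(\theta)\bq^d\big)\cdot\nabla\varphi\Big)\\
\ge\io\Big(H'(\theta)(\DD-r)+H''(\theta)\bq^d\cdot\nabla\theta\Big)\varphi .
\end{multline}
\end{lemm}

\begin{proof}
Take $\bv=\varphi\bu$ in \eqref{du}. By \eqref{dd}, $L(\varphi\bu)=\varphi(\gamma\bw-\delta\bd)-(\hd\cdot\nabla\varphi)\bu$, so
\begin{multline*}
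\io\big(\bu\cdot\delta\bu-\lambda\bw\cdot\delta\bd+\tS:\nabla\bu+\lambda\gamma|\bw|^2-\bg_\tau\cdot\bu\big)\varphi\\
=\io\big(\tfrac12|\bu|^2\hu+\pi\bu-\tS\bu+\lambda(\bw\cdot\bu)\hd\big)\cdot\nabla\varphi .
\end{multline*}
Multiplying \eqref{dw} by $-\varphi\,\delta\bd\in W^{1,2}(\Omega)$ and using $\bd\in Z$, we find
\[
-\io\bw\cdot\delta\bd\,\varphi=\io\big(\nabla\bd:\nabla\delta\bd+(\ff(\bd)+\kappa\tau\,\delta\bd)\cdot\delta\bd\big)\varphi+\io(\nabla^t\bd\,\delta\bd)\cdot\nabla\varphi .
\]
Insert this in the previous identity and apply $z\cdot\delta z=\frac12\delta|z|^2+\frac\tau2|\delta z|^2$ to $z=\bu$ and $z=\nabla\bd$. The result is \eqref{mech}. Adding \eqref{dth} with $\psi=\varphi$ gives \eqref{tot}.

Since $\theta$ takes values in a compact subset of $(0,\infty)$, we may choose $\psi=H'(\theta)\varphi$ in \eqref{dth}. Concavity gives $\delta H(\theta)\ge H'(\theta)\delta\theta$, and \eqref{ent} follows.
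\end{proof}

\subsection{Uniform estimates}

\begin{lemm}\label{bounds}
For discrete solutions, the following bounds hold uniformly in $\tau$. The functions $\bu,\bd,\nabla\bd$ are bounded in $L^\infty(0,T;L^2(\Omega))$, the functions $F(\bd),\theta$ in $L^\infty(0,T;L^1(\Omega))$, and $\DD$ in $L^1(Q)$. Moreover, each quantity below is bounded in $L^s(Q)$ for the indicated $s\ge1$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad\qquad}ll}
\bd & s=10, & \theta & s<5/3,\\
\bu,\ \nabla\bd & s=10/3, & \nabla\theta,\ \hd\cdot\nabla\theta & s<5/4,\\
\nabla\bu,\ \nabla^2\bd,\ \bw,\ \ff(\bd) & s=2, & \theta\hu,\ \bq^d & s<10/9.\\
F(\bd),\ \delta\bd,\ \pi & s=5/3, & &
\end{array}
\]
\end{lemm}

\begin{proof}
\emph{Energy.} Integrating \eqref{mech} with $\varphi=1$ over $(0,n\tau)$ gives
\[
\io m^n+\int_0^{n\tau}\!\!\io\DD\le\io m^0+\|\bg\|_{L^1(0,T;L^2)}\max_{1\le i\le N}\|\bu^i\|_2 .
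\]
Take the maximum over $n$ and use Young's inequality. This bounds $m$ in $L^\infty(0,T;L^1)$ and $\DD$ in $L^1(Q)$. By \eqref{Dpos} and Korn's inequality, $\bw$ and $\nabla\bu$ are bounded in $L^2(Q)$. The choice $\psi=1$ in \eqref{dth} bounds $\theta$ in $L^\infty(0,T;L^1)$. As $\io F(\bd)\le C$ and $F\to\infty$, there is $R$, independent of $\tau$ and $t$, such that $|\bd|\le R$ on at least half of $\Omega$. Poincar\'e's inequality for $(|\bd|-R)^+$ then gives $\|\bd\|_2\le C$.

\smallskip
\emph{Director.} For $\bd\in Z$ put $A\bd=-\Delta\bd+\ff(\bd)+\kappa\bd$. By \eqref{G}, the function $\vc{b}=\ff(\bd)+\kappa\bd-\ff(0)$ satisfies $(\vc{b},\bd)\ge\|\bd\|_2^2$ and $(\vc{b},-\Delta\bd)=(\nabla\vc{b},\nabla\bd)\ge\|\nabla\bd\|_2^2$. Therefore
\begin{equation}\label{coer}
\|\bd-\Delta\bd\|_2^2\le(A\bd-\ff(0),\bd-\Delta\bd)\qquad\text{for all }\bd\in Z .
\end{equation}
Equation \eqref{dw} says that $A\bd^n=\kappa\bd^{n-1}-\bw^n$, so $A\bd$ is bounded in $L^2(Q)$. By \eqref{coer}, $\bd$ is bounded in $L^2(0,T;W^{2,2})$, and then $\ff(\bd)$ is bounded in $L^2(Q)$.

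The inequalities $\|z\|_{10/3}\le\|z\|_2^{2/5}\|z\|_6^{3/5}$ and $\|z\|_{30/13}\le\|z\|_2^{4/5}\|z\|_6^{1/5}$ give the embedding
\begin{equation}\label{emb}
L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})\subset L^{10/3}(Q)\cap L^{10}(0,T;L^{30/13}).
\end{equation}
It applies to $\bu$, $\bd$ and $\nabla\bd$. Since $W^{1,30/13}(\Omega)\subset L^{10}(\Omega)$, $\bd$ is bounded in $L^{10}(Q)$. The $L^{5/3}(Q)$ bounds for $\delta\bd$ and $F(\bd)$ now follow by H\"older's inequality from \eqref{dd} and from
\[
0\le F(\bd)\le G(\bd)\le F(0)+(\ff(\bd)+\kappa\bd)\cdot\bd .
\]

\smallskip
\emph{Pressure.} Let $\|\psi\|_{5/2}\le1$ and take $\bv=\BB\psi$ in \eqref{du}, so that $(\pi,\psi)=\ell(\bv)$. As $\bv$ is a gradient, $(\delta\bu,\bv)=0$, also on $I_1$. By \eqref{neu} and Sobolev's inequality, $\|\bv\|_{15}+\|\nabla\bv\|_{5/2}\le C$. Since $\frac12+\frac{13}{30}+\frac1{15}=\frac12+\frac1{10}+\frac25=1$, we obtain
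\[
\|\pi\|_{5/3}\le C\big(\|\nabla\bu\|_2+\|\bw\|_2+\|\bg_\tau\|_2\big)\big(1+\|\hu\|_{30/13}+\|\nabla\hd\|_{30/13}+\|\hd\|_{10}\big).
\]
The two factors are bounded in $L^2(0,T)$ and $L^{10}(0,T)$. Thus $\pi$ is bounded in $L^{5/3}(Q)$.

\smallskip
\emph{Temperature.} Integrate \eqref{ent} in time with $\varphi=1$ and $H(\theta)=\theta^\alpha$, $0<\alpha<1$. Writing $y=(|\nabla\theta|^2+|\hd\cdot\nabla\theta|^2)^{1/2}$, we get
\[
\alpha(1-\alpha)\underline k\iq\theta^{\alpha-2}y^2\le\io(\theta^N)^\alpha+\alpha\,\uth^{\alpha-1}T\tau\le C .
\]
Hence \eqref{emb} applies to $\theta^{\alpha/2}$. As $\alpha<1$ is arbitrary, $\theta$ is bounded in $L^s(Q)$ for each $s<5/3$. Given $s<5/4$, choose $\alpha$ so close to $1$ that $\beta:=(2-\alpha)s/(2-s)<5/3$. Then
\[
\iq y^s\le\Big(\iq\theta^{\alpha-2}y^2\Big)^{s/2}\Big(\iq\theta^\beta\Big)^{1-s/2}\le C .
\]
Finally, $|\bq^d|\le\overline k(1+|\hd|)y$. The bounds for $\bq^d$ and $\theta\hu$ follow from $\frac1{10}+\frac45=\frac35+\frac3{10}=\frac9{10}$.
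\end{proof}

\section{Approximations}\label{sec:approx}

\subsection{Solution of the discrete system}

We first invert $A$. This is standard, but we include the argument because $F$ obeys no growth condition.

\begin{lemm}\label{res}
The map $A:Z\to L^2(\Omega)$ is bijective, and $A^{-1}$ is monotone and Lipschitz continuous on $L^2(\Omega)$.
\end{lemm}

\begin{proof}
By \eqref{G}, $(A\bd_1-A\bd_2,\bd_1-\bd_2)\ge\|\bd_1-\bd_2\|_2^2$, so only surjectivity needs proof. Let $\bz\in L^2(\Omega)$, and let $Z_i\subset Z$ be spanned by the first $i$ eigenfunctions of the Neumann Laplacian. The coercive functional $\io(\frac12|\nabla\bd|^2+G(\bd)-\bz\cdot\bd)$ has a minimizer $\bd_i$ on $Z_i$, and $A\bd_i-\bz$ is orthogonal to $Z_i$. Since $\bd_i-\Delta\bd_i\in Z_i$, \eqref{coer} gives $\|\bd_i-\Delta\bd_i\|_2\le\|\bz-\ff(0)\|_2$. A subsequence converges weakly in $Z$, hence uniformly on $\overline\Omega$, and its limit solves $A\bd=\bz$.
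\end{proof}

\begin{prop}\label{exist}
A discrete solution exists for every $\tau=T/N$.
\end{prop}

\begin{proof}
We construct the values on $I_n$ from those on $I_{n-1}$. For every $n\ge1$ we have $\hu\in V$ and $\hd\in Z\subset L^\infty\cap W^{1,6}$ on $I_n$. In particular, $L:W^{1,2}\to L^2$ is bounded.

\smallskip
\emph{Velocity and director.} We take $(\bu,\bw)\in V\times L^2(\Omega)$ as the unknown and define $\bd=A^{-1}(\kappa\bd^{n-1}-\bw)$, which is \eqref{dw}. Define a map $\MM$ of the Hilbert space $V\times L^2(\Omega)$ into itself by
\[
\big\langle\MM(\bu,\bw),(\bv,\bz)\big\rangle=\ell(\bv)+\lambda\io\Big(\gamma\bw-L\bu-\frac{\bd-\bd^{n-1}}\tau\Big)\cdot\bz .
\]
All terms are bounded and affine except the one containing $\bd$, so $\MM$ is Lipschitz by Lemma~\ref{res}. Let $U_i=(\bu_i,\bw_i)$, $i=1,2$, and $U_1-U_2=(\tilde\bu,\tilde\bw)$. In $\langle\MM U_1-\MM U_2,U_1-U_2\rangle$ the two terms containing $L$ cancel and the convective term vanishes. What remains is
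\[
\frac1\tau\|\tilde\bu\|_2^2+\io\mu(\hth)|\varepsilon(\tilde\bu)|^2+\lambda\gamma\|\tilde\bw\|_2^2+\frac\lambda\tau(A\bd_1-A\bd_2,\bd_1-\bd_2)\ge c\|U_1-U_2\|^2,
\]
with $c>0$ by Korn's inequality. Hence $U\mapsto U-\rho\MM U$ is a contraction for small $\rho>0$; this is Zarantonello's argument \cite{Za}. Its fixed point satisfies \eqref{dd} and $\ell=0$ on $V$.

\smallskip
\emph{Pressure.} Define $\pi\in L^2(\Omega)$ by $(\pi,\psi)=\ell(\BB\psi)$ for all $\psi\in L^2(\Omega)$. Then $\io\pi=0$. For $\bv\in W^{1,2}_n$ we have $\bv-\BB\dive\bv\in V$, so $\ell(\bv)=(\pi,\dive\bv)$. This is \eqref{du}.

\smallskip
\emph{Temperature.} The function $b=\theta^{n-1}+\tau\DD\in L^1(\Omega)$ is now known, and $b\ge\uth$. Choose $M\ge\uth$ so large that $r=(b-M)^+/\tau$ satisfies $\|r\|_1\le\tau$. Then \eqref{dth} becomes
\[
\io\Big((\theta+\tau\hu\cdot\nabla\theta)\psi+\tau\big(k(\hth)\mathbb{I}+h(\hth)\hd\otimes\hd\big)\nabla\theta\cdot\nabla\psi\Big)=\io\min\{b,M\}\,\psi .
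\]
The bilinear form on the left is bounded and coercive on $W^{1,2}(\Omega)$. The Lax--Milgram lemma yields $\theta\in W^{1,2}(\Omega)$ satisfying this identity for all $\psi\in W^{1,2}(\Omega)$. Testing with $(\theta-M)^+$ and $(\uth-\theta)^+$, for which the convective term vanishes, gives $\uth\le\theta\le M$.
\end{proof}

\subsection{Passage to the limit as $\tau\to0$}\label{sec:limit}

From now on discrete quantities carry the index $\tau$, and $\bw,\tS,\bq^d$ without index have their original meaning. We pass to subsequences without relabeling. All nonlinear terms are handled by the following elementary fact.

\begin{lemm}\label{prod}
Let $a_\tau\to a$ a.e.\ in $Q$ and $z_\tau\rightharpoonup z$ in $L^s(Q)$, where $1<s<\infty$.
\begin{enumerate}
\item[(i)] If $a_\tau$ is bounded in $L^q(Q)$, $q\le\infty$, and $\frac1\nu:=\frac1q+\frac1s<1$, then $a_\tau z_\tau\rightharpoonup az$ in $L^\nu(Q)$.
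\item[(ii)] If $a_\tau\ge0$, then $\iq a|z|^2\le\liminf\iq a_\tau|z_\tau|^2$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (i), the products are bounded in $L^\nu(Q)$, and $a_\tau\to a$ in $L^{s/(s-1)}(Q)$ by Vitali's theorem. For (ii), apply (i) to $\min\{\sqrt{a_\tau},M\}$, use the weak lower semicontinuity of the $L^2$ norm, and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the discrete solutions of Proposition~\ref{exist}.

\smallskip
\emph{Compactness.} By Lemma~\ref{bounds}, $z_\tau=(\bu_\tau,\bd_\tau,\nabla\bd_\tau,\theta_\tau)$ is bounded in $L^1(0,T;W^{1,1})$. By \eqref{du}, \eqref{dd} and \eqref{dth}, each component of $\delta z_\tau$ has the form $a_\tau+\dive\vc{b}_\tau$ with $a_\tau,\vc{b}_\tau$ bounded in $L^1(Q)$. Since $W^{3,2}(\Omega)\subset C^1(\overline\Omega)$, $\delta z_\tau$ is bounded in $L^1(0,T;Y)$, where $Y=W_0^{3,2}(\Omega)^*$. A given jump of $z_\tau$ lies between $t$ and $t+\eta$ only for a set of $t$ of measure at most $\eta$. Therefore, as in \cite{DJ},
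\[
\int_0^{T-\eta}\|z_\tau(t+\eta)-z_\tau(t)\|_Y\,dt\le\eta\sum_{n=2}^N\|z_\tau^n-z_\tau^{n-1}\|_Y\le C\eta .
\]
The compactness theorem, with $X=W^{1,1}(\Omega)$ and $B=L^1(\Omega)$, gives
\begin{equation}\label{ae}
z_\tau\to(\bu,\bd,\nabla\bd,\theta),\qquad \hat z_\tau\to(\bu,\bd,\nabla\bd,\theta)\qquad\text{in }L^1(Q)\text{ and a.e.}
\end{equation}
The second convergence follows from the first by continuity of translations in $L^1$.

We also record summation by parts. Let $\zeta_\tau$ be step functions that equal $\zeta_0\in L^1(\Omega)$ on $I_0$ and converge to $\zeta$ in $L^1(Q)$. For $\varphi\in C_0^\infty([0,T)\times\overline\Omega)$, extended by zero to $t\ge T$,
\begin{equation}\label{sbp}
\begin{split}
\iq\delta\zeta_\tau\,\varphi&=-\iq\zeta_\tau\frac{\varphi(\cdot+\tau)-\varphi}\tau-\frac1\tau\int_0^\tau\!\!\io\zeta_0\varphi\\
&\longrightarrow-\iq\zeta\,\dt\varphi-\io\zeta_0\varphi(0).
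\end{split}
\end{equation}

\emph{Weak limits.} By \eqref{sbp} and Lemma~\ref{bounds}, $\delta\bd_\tau\rightharpoonup\dt\bd$ in $L^{5/3}(Q)$ and $\bd(0)=\bd_0$. In particular $\tau\,\delta\bd_\tau\to0$. Lemma~\ref{bounds}, \eqref{ae} and \eqref{dw} then give
\begin{gather*}
\bu_\tau\rightharpoonup\bu\ \text{ in }L^2(0,T;V),\qquad \bd_\tau\rightharpoonup\bd\ \text{ in }L^2(0,T;Z),\\
\ff(\bd_\tau)\rightharpoonup\ff(\bd),\qquad \bw_\tau\rightharpoonup\bw=\Delta\bd-\ff(\bd)\quad\text{in }L^2(Q),\\
\pi_\tau\rightharpoonup\pi\ \text{ in }L^{5/3}(Q),\qquad \nabla\theta_\tau\rightharpoonup\nabla\theta\ \text{ in }L^s(Q),\quad 1<s<5/4 .
\end{gather*}
Successive applications of Lemma~\ref{prod}(i) yield $\tS_\tau\rightharpoonup\tS$ in $L^2(Q)$, then $\hd_\tau\cdot\nabla\theta_\tau\rightharpoonup\bd\cdot\nabla\theta$ in $L^s(Q)$ for some $s>1$. By Lemma~\ref{bounds} the latter convergence holds for every $s<5/4$. One more application gives $\bq^d_\tau\rightharpoonup\bq^d$ in $L^s(Q)$ for $1<s<10/9$. We define
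\[
p=\pi-\lambda E(\bd).
\]
All the regularity asserted in the theorem, and $\theta\ge\uth$, follow from Lemma~\ref{bounds}, \eqref{ae}, weak lower semicontinuity and Fatou's lemma. Condition \eqref{w1} holds since $\bu(t)\in V$. Lemma~\ref{prod}(i) allows us to pass to the limit in \eqref{dd}, which proves \eqref{w3}.

\smallskip
\emph{Momentum.} Take $\bv=\bphi(t)$ in \eqref{du} and integrate in time. By \eqref{sbp} and Lemma~\ref{prod}(i),
\begin{multline}\label{mom}
\iq\Big(\bu\cdot\dt\bphi+(\bu\otimes\bu-\tS+\lambda\bw\otimes\bd):\nabla\bphi+\pi\dive\bphi+\bg\cdot\bphi\Big)\\
-\lambda\iq\bw\cdot(\bphi\cdot\nabla\bd)=-\io\bu_0\cdot\bphi(0).
\end{multline}
For a.a.\ $t$ we have $\bd(t)\in Z$. The tensor $\nabla\bd\odot\nabla\bd-E(\bd)\mathbb{I}$ then lies in $W^{1,3/2}(\Omega)$, and its divergence is $\nabla^t\bd\,\bw$. As $\partial_{\bn}\bd=0$ and $\bphi\cdot\bn=0$, integration by parts produces no boundary term:
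\[
-\io\bw\cdot(\bphi\cdot\nabla\bd)=\io\big((\nabla\bd\odot\nabla\bd):\nabla\bphi-E(\bd)\dive\bphi\big).
\]
This turns \eqref{mom} into \eqref{w2}.

\smallskip
\emph{Total energy.} The functions $m_\tau+\theta_\tau$ are bounded in $L^{3/2}(Q)$ and converge a.e., hence in $L^1(Q)$, to $\frac12|\bu|^2+e$. In each of the five terms of $\vc{j}_\tau$, all factors but at most one converge a.e., and the remaining one converges weakly. In the order of \eqref{j}, the reciprocals of the exponents in Lemma~\ref{bounds} add up to
\[
\tfrac3{10}+\tfrac3{10}+\tfrac3{10},\qquad \tfrac35+\tfrac3{10},\qquad \tfrac12+\tfrac3{10},\qquad \tfrac12+\tfrac3{10}+\tfrac1{10},\qquad \tfrac3{10}+\tfrac35 ,
\]
and each sum is at most $\frac9{10}$. By Lemma~\ref{prod}(i), $\vc{j}_\tau+\theta_\tau\hu_\tau+\bq^d_\tau$ converges weakly in $L^s(Q)$, $1<s<10/9$, to
\[
\big(\tfrac12|\bu|^2+\theta+\pi\big)\bu+\bq^d-\tS\bu+\lambda(\bw\cdot\bu)\bd-\lambda\nabla^t\bd\,\dt\bd .
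\]
This is the flux $\vc{J}$ of \eqref{J}, because $\theta+\pi=e+p$ and
\begin{align*}
-\nabla^t\bd\,\dt\bd&=(\nabla\bd\odot\nabla\bd)\bu-\nabla^t\bd\,(\bd\cdot\nabla\bu)-\gamma\nabla^t\bd\,\bw\qquad\text{by \eqref{w3}},\\
-(\sigma^{nd})^t\bu&=\lambda(\nabla\bd\odot\nabla\bd)\bu+\lambda(\bw\cdot\bu)\bd .
\end{align*}
Now use $\varphi(t)$ in \eqref{tot} and integrate in time. Since $\|r_\tau\|_{L^1(Q)}\le T\tau$, \eqref{sbp} gives \eqref{w4}.

\smallskip
\emph{Entropy.} Use $\varphi(t)\ge0$ in \eqref{ent} and integrate in time. On $[\uth,\infty)$ we have $0\le H'\le H'(\uth)$. Hence $H(\theta_0)\in L^1(\Omega)$ and $H(\theta_\tau)\to H(\theta)$ in $L^s(Q)$ for $s<5/3$. By \eqref{sbp} and Lemma~\ref{prod}(i), the left-hand side converges to minus the left-hand side of \eqref{w5}. By \eqref{Dpos}, the right-hand side is at least
\begin{multline*}
\iq\varphi H'(\theta_\tau)\big(\mu(\hth_\tau)|\varepsilon(\bu_\tau)|^2+\lambda\gamma|\bw_\tau|^2\big)\\
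+\iq\varphi|H''(\theta_\tau)|\big(k(\hth_\tau)|\nabla\theta_\tau|^2+h(\hth_\tau)|\hd_\tau\cdot\nabla\theta_\tau|^2\big)-C\tau .
\end{multline*}
Lemma~\ref{prod}(ii) applies to each of the four terms. This proves \eqref{w5}, including the finiteness of its right-hand side.
\end{proof}

\end{document}
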